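\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle V\rangle_{#1,#2}}

\title{Motion of a Body with a Singular Repulsive Potential in a Free Gas: Terminal Velocity versus Runaway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A body pulled by a constant force $E$ through a collisionless Maxwellian gas is analyzed. The body repels the molecules by a short range potential that behaves like $gr^{-\alpha}$ near its center. Runaway is known for bounded potentials, and a heuristic argument singles out the exponent $\alpha=2$. This paper proves that $\alpha=2$ is the threshold. There is a critical force $E_c$, equal to $0$ for $\alpha<2$, to an explicit multiple of $g$ for $\alpha=2$, and to $\infty$ for $\alpha>2$. If $E>E_c$, a fast body accelerates forever and $V(t)/t\to(E-E_c)/m$. If $E<E_c$, a fast body of any mass is slowed down to a bounded speed. If moreover $E$ avoids a discrete set and the mass exceeds a constant independent of the initial velocity, the body reaches a terminal velocity with an error $O(t^{-5})$.
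\end{abstract}

\section{Introduction}
A body pulled through a medium usually settles at a velocity where friction balances the applied force. This need not happen. A fast body may interact with each molecule for so short a time that friction fades and the body accelerates without bound. This is called the \emph{runaway effect}. Which of the two behaviors occurs depends on the microscopic interaction.

In a collisionless gas, convergence to a terminal velocity has been established for hard bodies. Caprino, Marchioro and Pulvirenti~\cite{CMP} treated a disk whose initial velocity is close to the terminal one, and found the rate $t^{-5}$ in three dimensions. Other forces, shapes and reflection laws were studied in~\cite{ACMP,CCM,Cav,CS}, and a gas with background obstacles by Koike~\cite{Koike}; see also the monograph~\cite{Book}. The decay is algebraic because of \emph{recollisions}: a molecule that meets the body twice makes the drag depend on the past motion.

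For bodies that act through a potential, the known results go in the opposite direction. Butt\`a, Ferrari and Marchioro~\cite{BFM} considered a bounded short range potential. They proved that a body with a large initial velocity runs away, with asymptotic acceleration $E/m$. For a potential that diverges like $gr^{-\alpha}$, they argued heuristically that runaway persists when $\alpha<2$. A rigorous result in this range, for a simplified model of the medium, is due to Butt\`a, Manzo and Marchioro~\cite{BMM}. In a related problem without external force, H\"ofer and Winter~\cite{HW} derived the stopping power acting on a fast charge in a screened plasma.

This leaves a basic question. Does a singularity with $\alpha>2$ really prevent runaway and produce a terminal velocity, and what happens at $\alpha=2$? As far as I know, this has remained open. The drag at constant velocity is easy to compute. The difficulty is the memory: a body launched at an arbitrarily high speed leaves behind very energetic molecules, which may catch up with it after it has slowed down.

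This paper answers the question. For convergence to the terminal velocity it assumes that the body is heavy, with a lower bound on the mass that does not depend on the initial velocity. The method comes from the recollision analysis in~\cite[Sections 4.1--4.4]{Koike}, which builds on~\cite{CMP,CCM}. There the drag is split into its steady value and a memory term. The memory is confined to molecules whose velocity is close to a time average of the velocity of the body, and their density is bounded by a monotonicity argument along the chain of recollisions. For a potential there is no chain of reflections, and I replace that argument by a monotone quantity along characteristics (Lemma~\ref{lem:return}).

The equations are given in Section~\ref{sec:form} and the theorems in Section~\ref{sec:thm}. They are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:disc} discusses what remains open.

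\section{Motion of a Body with a Repulsive Potential}\label{sec:form}
The body has mass $m>0$ and position $X(t)e_1\in\R^3$, where $e_1=(1,0,0)$ and $X(0)=0$. Its velocity is $V=X'$. Units are chosen so that the molecular mass, the density at infinity and the range of the interaction equal one, and the Maxwellian is $M(v)=\pi^{-3/2}e^{-|v|^2}$.

The potential $\Psi\in C^1((0,\infty))$ vanishes on $[1,\infty)$ and has a locally Lipschitz derivative. For some positive constants $\alpha,g,c,C$,
\begin{equation}\label{Psi}
\lim_{r\to0}r^{\alpha+1}\Psi'(r)=-\alpha g,\qquad |\Psi''(r)|\le Cr^{-\alpha-2},\qquad \Psi'(r)\le-c(1-r)\quad(0<r<1).
\end{equation}
Examples are $\Psi(r)=g(r^{-\alpha}-1-\alpha(1-r))$ for $r\le1$, and the Lennard-Jones potential cut off at its minimum and shifted. I write $\Psi(y)=\Psi(|y|)$ and $\varphi(y)=-\partial_1\Psi(y)$ for $y\in\R^3$.

As in~\cite{BFM}, the distribution function $f(x,v,t)$ of the gas obeys the Vlasov equation and is initially in equilibrium:
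\begin{equation}\label{Vlasov}
\partial_tf+v\cdot\nabla_xf-\nabla\Psi(x-X(t)e_1)\cdot\nabla_vf=0,\qquad f(x,v,0)=M(v)e^{-2\Psi(x)}.
\end{equation}
The body obeys Newton's equation with a constant force $E\ge0$:
\begin{equation}\label{Newton}
mV'(t)=E-F(t),\qquad F(t)=\iint\varphi(x-X(t)e_1)f\,dx\,dv,\qquad V(0)=V_0\ge0.
\end{equation}
The transverse force vanishes by symmetry. A \emph{solution} is a pair $(f,X)$ such that $X\in C^2([0,\infty))$, $f$ is constant along the characteristics of~\eqref{Vlasov}, and~\eqref{Newton} holds. Solutions exist for all $m,E,V_0$; this is shown in the appendix.

\section{Theorems on the Long Time Behavior}\label{sec:thm}
Suppose for a moment that the body has always moved with a constant velocity $U$. I call this the \emph{ideal} motion. The gas is then described by $f_U=M(v^-)$, where $v^-$ is the velocity that the molecule had before it met the body. By Liouville's theorem, the drag is
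\begin{equation}\label{D}
D(U)=\iint\varphi f_U\,dy\,dv=\int\sigma(|w|)\,|w|\,w_1M(w-Ue_1)\,dw,\qquad \sigma(s)=2\pi\int_0^1(1-\cos\theta)\,b\,db.
\end{equation}
Here $\theta$ is the deflection angle at relative speed $s$ and impact parameter $b$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:D}
$D$ is odd, real analytic and positive on $(0,\infty)$, and $D'(0)>0$. As $U\to\infty$, $D(U)\to0$ if $\alpha<2$, and $D(U)\sim\sigma_\alpha U^{2-4/\alpha}$ with a constant $\sigma_\alpha>0$ if $\alpha\ge2$. Moreover,
\[
\sigma_2=4\pi g\int_0^\infty\Bigl(1+\cos\frac{\pi x}{\sqrt{1+x^2}}\Bigr)x\,dx .
\]
\end{lemma}

Put $E_c=\lim_{U\to\infty}D(U)$. Thus $E_c=0$, $\sigma_2$ or $\infty$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. The main result is the following.

\begin{theorem}\label{thm:1}
Let $\alpha\ge2$ and $0\le E<E_c$.
\begin{enumerate}
\item[(i)] For every $m>0$ there is $V_*$ such that every solution with $V_0>V_*$ slows down to the velocity $V_*$ in finite time.
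\item[(ii)] Suppose that $D'\ne0$ at every root of $D=E$. There is $m_0$, depending only on $\Psi$ and $E$, such that for $m\ge m_0$ and every $V_0\ge0$, every solution satisfies
\[
V(t)=V_\infty+O(t^{-5})\qquad(t\to\infty),
\]
where $V_\infty$ is a root of $D(V_\infty)=E$.
\end{enumerate}
\end{theorem}

Above the critical force, the behavior is the opposite.

\begin{theorem}\label{thm:2}
Let $\alpha\le2$, $E>E_c$ and $m>0$. If $V_0$ is sufficiently large, every solution satisfies
\[
\lim_{t\to\infty}\frac{V(t)}t=\frac{E-E_c}m .
\]
\end{theorem}

\begin{remark}
(i) By Lemma~\ref{lem:D}, the condition on $D'$ excludes only a locally finite subset of $[0,E_c)$. It holds for $E=0$, in which case $V_\infty=0$.

(ii) It is essential that $m_0$ does not depend on $V_0$. By Theorem~\ref{thm:2}, no such $m_0$ exists if $E>E_c$.

(iii) For $\alpha=2$, a friction force $E_c$ survives at infinite speed and lowers the asymptotic acceleration.
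\end{remark}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}
A \emph{molecule} is a characteristic $(x(t),v(t))$. Its initial velocity is denoted by $u$, and $\mu=f(\cdot,\cdot,0)\,dx\,du$ is the measure on initial data. Put
\[
y=x-Xe_1,\quad r=|y|,\quad \rho=|x_\perp|,\quad k=\frac{|\Psi'(r)|}r,\quad H=\frac{|v|^2}2+\Psi(r),\quad H_0=H(0),
\]
where $\perp$ denotes the component orthogonal to $e_1$. Then $f=\pi^{-3/2}e^{-2H_0}$ along the characteristic. \emph{The ball} is the set $r<1$. I also write $r_U=U^{-2/\alpha}$ and $\av st=(X(t)-X(s))/(t-s)$.

Section~\ref{sec:char} describes a single encounter and is valid for all $\alpha>0$, except for Lemma~\ref{lem:comp}. Section~\ref{sec:recoll} bounds the velocities of returning molecules while the body is slowing down. The drag is then compared with $D(V(t))$, at high speed in Section~\ref{sec:high} and at bounded speed in Section~\ref{sec:low}. Section~\ref{sec:conv} concludes the proof.

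\subsection{Analysis of the Characteristics}\label{sec:char}
The equations of motion give
\begin{equation}\label{char}
v_1'=\varphi=ky_1,\qquad x_\perp''=kx_\perp,\qquad H'=V\varphi .
\end{equation}
Hence $x_\perp\wedge v_\perp$ is constant, $\rho$ is convex, and $\rho''\ge k\rho$. The speed $|v_\perp|$ is nonincreasing as long as $\rho$ decreases, and nondecreasing afterwards. If a molecule leaves the ball at time $s$ and next enters it at time $t$, then its velocity in between satisfies
\begin{equation}\label{recoll}
|v-\av st e_1|\le\frac2{t-s}.
\end{equation}

The first lemma is a virial estimate. It requires only that $V$ be continuous.

\begin{lemma}\label{lem:virial}
There is $K\ge1$ with the following property. Let $|V-U|\le\omega$ on a compact interval $I$, and put $h=|v-Ue_1|^2/2+\Psi(r)$. Suppose that $h=h_0\ge K(1+\omega^2)$ at some time in $I$. Then there is $t_m\in I$ such that, on $I$,
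\[
|h-h_0|\le C\omega\sqrt{h_0}\le\frac{h_0}4,\qquad r(t)\ge c\bigl(h_0^{-1/\alpha}+\sqrt{h_0}\,|t-t_m|\bigr).
\]
Moreover, $\int_I|\Psi'(r)|\,dt\le C\sqrt{h_0}$.
\end{lemma}

\begin{proof}
Work on the maximal subinterval around the given time where $h_0/2\le h\le2h_0$. Put $p=v-Ue_1$ and $G=y\cdot p$. By~\eqref{Psi}, $r|\Psi'|\ge c\Psi-C$. Thus, for large $K$,
\[
G'=|p|^2-(V-U)p_1+r|\Psi'|\ge ch_0 .
\]
Let $t_m$ minimize $|G|$. Then $ch_0|t-t_m|\le|G|\le2r\sqrt{h_0}$. Also, $\Psi(r)\le2h_0$ implies $r\ge ch_0^{-1/\alpha}$. This proves the bound on $r$, and integration of $|\Psi'|\le Cr^{-\alpha-1}$ gives $\int|\Psi'|\,dt\le C\sqrt{h_0}$.

Since $h'=(V-U)\varphi$, it follows that $|h-h_0|\le C\omega\sqrt{h_0}$. This is at most $h_0/4$ for large $K$, so the subinterval is all of $I$.
\end{proof}

Taking $U=0$ shows that, if $|V|\le W$ on an interval, then
\begin{equation}\label{noFermi}
H(t)\le2H(s)+K(1+W^2)\quad\text{for all $s,t$ in that interval.}
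\end{equation}
In particular, no molecule reaches the singularity.

The next two lemmas concern a molecule that is much slower than the body.

\begin{lemma}\label{lem:cold}
There is $\delta\in(0,1/10)$ such that the following holds for all large $U$. Let $|V-U|\le\delta U$ on $I=[t_1,t_2]$, and let $H(t_1)\le\delta^2U^2$. Put
\[
\bar y(t)=x(t_1)+(t-t_1)v(t_1)-X(t)e_1,\qquad R_U=r_U+U^{-3/2}.
\]
Then the following hold on $I$.
\begin{enumerate}
\item[(a)] $r\ge c(r_U+U|t-t_m|)$ for some $t_m$. The molecule is in the ball only within a time interval of length $C/U$. Outside the ball, $|v-Ue_1|\ge0.9U$.
\item[(b)] $|\bar y|\le C(r+R_U)$. In particular, $r_U+|\bar y|\le Cr$ if $\alpha\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h(t_1)=(1+O(\delta))U^2/2$, part (a) follows from Lemma~\ref{lem:virial}. For (b), use $y-\bar y=\int_{t_1}^t(t-s)v'(s)\,ds$ and $t-s\le|t-t_m|+|s-t_m|$. By (a),
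\[
|y-\bar y|\le CU|t-t_m|+C\int_{|s|\le C/U}\frac{|s|\,ds}{(r_U+U|s|)^{\alpha+1}}\le Cr+C\bigl(r_U+U^{-2}\log U\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\alpha\ge2$, and keep the assumptions of Lemma~\ref{lem:cold}. Let $X^0$ be a motion with constant velocity $U$. Mark by a superscript $0$ the characteristic for $X^0$ that has the same $(x,v)$ at time $t_1$. Put $N=r_U+|\bar y^0|$ and $r_m=\min_{\R}N$. If $|X-X^0|\le\varepsilon N$ on $I$ with $\varepsilon\le1/2$, then, on $I$,
\[
|y-y^0|\le C\varepsilon N,\qquad |v-v^0|\le C\varepsilon r_m^{-\alpha}/U .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cold}(b), $|y|$ and $|y^0|$ are at least $cN$. So $d=x-x^0$ satisfies
\[
|d''|\le CN^{-\alpha-2}(|d|+\varepsilon N).
\]
Let $t_m$ minimize $N$, and put $t_c=r_m/U$. Then $N$ is comparable to $U(t_c+|t-t_m|)$. The weight $\psi(t)=1+(t-t_m)_+/t_c$ satisfies $(t-s)\psi(s)\le\psi(t)(t_c+|s-t_m|)$ for $s\le t$. Hence $\zeta=|d|/\psi$ obeys
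\[
\zeta(t)\le\frac CU\int_{t_1}^tN^{-\alpha-1}\zeta\,ds+\frac{C\varepsilon}U\int_\R N^{-\alpha}\,ds .
\]
Since $r_m^{-\alpha}\le U^2$, we have $U^{-1}\int N^{-\alpha-1}ds\le C$ and $U^{-1}\int N^{-\alpha}ds\le Cr_m$. Gronwall's inequality gives $|d|\le C\varepsilon r_m\psi\le C\varepsilon N$. Integrating $|d''|\le C\varepsilon N^{-\alpha-1}$ gives the second bound.
\end{proof}

\subsection{Bounds of Velocities Leading to Recollisions}\label{sec:recoll}
For the rest of Section~\ref{sec:proof1}, $\alpha\ge2$ and $E<E_c$. Fix $L$ large compared with the constants above, and put $t_0=L/V_0$. The constant $V_*$ is chosen large after $L$.

\begin{definition}
The body is \emph{braking} on $[0,T]$ if $V\ge V_*$ and $|V'|\le V^{2-3/\alpha}$ on $[0,T]$, and $V'(t)\le0$ whenever $t_0<t<T$.
\end{definition}

For a braking body, $|d\log V/dX|\le V_*^{-3/\alpha}$. So the relative change of $V$ over a distance $4L$ is as small as we please. In particular,
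\begin{equation}\label{almost}
V(t)\le1.01\,V(s)\qquad(0\le s\le t\le T).
\end{equation}

The following lemma is the key step. It says that a molecule that follows the body closely along the axis cannot have gained its speed from the body.

\begin{lemma}\label{lem:return}
Let the body be braking on $[0,T]$. Suppose that at a time $s\le T$ a molecule is outside the ball, with $0<v_1\le1.1V(s)$ and $|v_\perp|\le v_1/2$. Then $v_1(s)\le5\sqrt{H_0}$.
\end{lemma}

\begin{proof}
By~\eqref{char},
\begin{equation}\label{Z}
Z=\frac HV-v_1\qquad\text{satisfies}\qquad Z'=-\frac{V'H}{V^2}.
\end{equation}
So $Z$ is nondecreasing after $t_0$. Also $Z(0)\ge-|u|\ge-\sqrt{2H_0}$, while the hypotheses give $Z(s)\le-\frac5{16}v_1(s)$. Put $U=V_0$, and let $H^*$ be the maximum of $H$ on $[0,\min(s,t_0)]$. Then
\[
\tfrac5{16}v_1(s)\le\sqrt{2H_0}+C_LU^{-1-3/\alpha}H^* .
\]
It therefore suffices to prove that
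\begin{equation}\label{Hstar}
H^*\le C_LUP/r_U,\qquad\text{where }P=\sqrt{H_0}+v_1(s).
\end{equation}
Indeed, the last term above is then at most $C_LU^{-1/\alpha}P$, which is negligible for large $V_*$.

We may assume $H_0\le U^2$, since otherwise the lemma is trivial. Then $H^*\le CU^2$ by~\eqref{noFermi}. So~\eqref{Hstar} holds unless $P\le c_LUr_U$, where $c_L$ is a small constant. Assume the latter, and put $s_1=\min(s,2t_0)$.

Lemma~\ref{lem:cold} applies on $[0,s_1]$ and gives $r\ge c_1r_U$. On $[0,s]$ we have
\[
|v_\perp|\le\max(|u_\perp|,|v_\perp(s)|)\le2P .
\]
Thus $\rho$ varies by at most $c_1r_U/4$ on $[0,s_1]$. Consequently, either $\rho\ge c_1r_U/4$ on all of $[0,s_1]$, or $y_1$ does not vanish there.

If $\rho\ge c_1r_U/4$, then $\rho''\ge k\rho$ gives
\[
\int_0^{s_1}|\varphi|\,dt\le\int_0^{s_1}k\,dt\le CP/r_U,
\]
and~\eqref{Hstar} follows from $H'=V\varphi$. If $y_1<0$, then $H$ is nonincreasing and $H^*=H_0\le UP$.

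Finally, let $y_1>0$. Then $v_1$ is nondecreasing and $H^*\le H_0+2U(v_1(s_1)-u_1)$. This gives~\eqref{Hstar} if $s_1=s$. If the molecule avoids the ball during $[0,t_0]$, then $H^*=H_0$.

In the remaining case it visits the ball by time $t_0$, and $s>2t_0$. Since $L$ is large, Lemma~\ref{lem:cold}(a) gives $y_1(2t_0)>1$. So $y_1$ has increased, and $v_1(2t_0)\ge0.99U$. As $|v-Ue_1|\ge0.9U$ and $|v_\perp|\le2P$, in fact $v_1(2t_0)\ge1.8U$. By~\eqref{almost} the body does not reach this molecule again, so $v_1(s)\ge1.8U$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:domination}
Let the body be braking on $[0,T]$, and let a molecule be in the ball at time $t$. The constants $C$ below are independent of $L$, $V_*$, $V_0$ and $m$.
\begin{enumerate}
\item[(a)] Suppose either that $t\le T$ and $\bar V=V(t)$, or that $V(T)=V_*$ and $|V|\le\bar V=V_*+1$ on $[T,t]$. Then $H(t)\le C(H_0+\bar V^2)$.
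\item[(b)] If $t\le T$ and $H_0\le\delta^2V(t)^2/2$, then the molecule was not in the ball before time $t-C/V(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\lambda=\sqrt{H(t)}$ and $\eta=1/(2\sqrt K)$. We may assume $\eta\lambda\ge4\bar V$. Let $[s_1,t]$ be the maximal interval ending at $t$ on which $|V|\le\eta\lambda$. Apply Lemma~\ref{lem:virial} there with $U=0$. It gives $H(s_1)\ge\lambda^2/2$, and it shows that the molecule is outside the ball on $[s_1,t-C/\lambda]$. If $s_1=0$, we are done.

Otherwise $V(s_1)=\eta\lambda$. The body must lose at least half of this speed while braking, so $t-s_1\ge V_*^{3/\alpha}/(2\eta\lambda)$. Thus the molecule is outside the ball at $s_1$, with $|v|\ge\lambda$. If it has never been inside before, then $H_0=H(s_1)$ and we are done.

If it has, let $s\le s_1$ be its last exit and $t'>s_1$ its next entry. By~\eqref{recoll}, $|v-\av s{t'}e_1|\le\lambda/100$. The average is positive because $V\ge-\bar V$, and it is at most $1.03V(s)$ by~\eqref{almost}. So Lemma~\ref{lem:return} applies at time $s$ and gives $\lambda\le10\sqrt{H_0}$.

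(b) Let $s_0$ be the first entry time, with $s_0=0$ if the molecule starts inside. Put $U=V(s_0)$. By~\eqref{almost}, $H(s_0)=H_0\le\delta^2U^2$. Lemma~\ref{lem:cold}(a) shows that, up to time $s_0+L/U$, the molecule is in the ball only before $s_0+C/U$. This proves the claim if $t\le s_0+L/U$.

Otherwise the molecule leaves the ball at a time $s$ and next enters at a time $t'\le t$ with $X(t')-X(s)\ge L/2$. By~\eqref{recoll}, $|v-\av s{t'}e_1|\le4\av s{t'}/L$. By~\eqref{almost}, $V(t)/1.01\le\av s{t'}\le1.01V(s)$. Lemma~\ref{lem:return} now gives
\[
0.9V(t)\le v_1\le5\sqrt{H_0}\le V(t)/2,
\]
a contradiction.
\end{proof}

\subsection{The Drag at High Speed}\label{sec:high}
Put $B(U)=U^{2-4/\alpha}\log U$. For large $U$ and any fixed $C'$,
\begin{equation}\label{B}
\int_{|y|\le C'}(r_U+|y|)^{-\alpha-1}\,dy\le CB(U).
\end{equation}

\begin{proposition}\label{prop:high}
Let the body be braking on $[0,T]$. Let $t\le T$ and $U=V(t)$. Then $|F(t)|\le C_LB(U)$. If $t\ge t_0$, then
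\[
|F(t)-D(U)|\le C_LU^{-1/\alpha}B(U).
\]
\end{proposition}

\begin{proof}
Call a molecule \emph{cold} if $H_0\le\delta^2U^2/2$, and \emph{hot} otherwise. A hot molecule in the ball has $H(t)\le CH_0$ by Lemma~\ref{lem:domination}(a). Hence $f\le e^{-cU^2}e^{-cH}$ for it. Since $\iint|\varphi|e^{-cH}dy\,dv<\infty$, hot molecules contribute $O(e^{-cU^2})$ to $F(t)$. The same holds for the contribution of $|v^-|>\delta U$ to $D(U)$.

Let $t\le t_0$. By Lemma~\ref{lem:cold}(b) on $[0,t]$, a cold molecule satisfies
\[
|\varphi(y(t))|\le C(r_U+|\bar y(t)|)^{-\alpha-1}\mathbf 1_{\{|\bar y(t)|\le C\}} .
\]
For fixed $u$, $\bar y(t)$ is a translate of the initial position. Integrating against $\mu\le M(u)\,dx\,du$ and using~\eqref{B} gives the first bound.

Let $t\ge t_0$, and put $t_1=t-L/(2U)\ge0$. By Lemma~\ref{lem:domination}(b), a cold molecule that is in the ball at time $t$ has moved freely up to time $t-C/U$. At time $t_1$ it therefore belongs to
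\[
S=\{(x,v):x_1>X(t_1)+2,\ |v|\le\delta U\}.
\]
Conversely, a molecule in $S$ at time $t_1$ has never met the body, because $V>\delta U$ on $[0,t_1]$. So $f(x,v,t_1)=M(v)$ on $S$.

The same statements hold for the ideal motion $X^0(s)=X(t)+U(s-t)$. Hence the cold parts of $F(t)$ and $D(U)$ differ by
\[
\iint_S\bigl(\varphi(y(t))-\varphi(y^0(t))\bigr)M(v)\,dx\,dv .
\]
On $[t_1,t]$ we have $|X-X^0|\le C_LU^{-3/\alpha}=\varepsilon r_U$ with $\varepsilon=C_LU^{-1/\alpha}$. By Lemma~\ref{lem:comp}, the difference in the integrand is at most $C\varepsilon N(t)^{-\alpha-1}\mathbf 1_{\{N(t)\le C\}}$. Now~\eqref{B} gives the second bound, which implies the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(i)]
Let $V_0>V_*$. Since $F(0)=0$, the body is braking on a short interval. As long as it is braking, Proposition~\ref{prop:high} gives
\[
|V'|\le\frac{E+C_LB(V)}m\le\frac12V^{2-3/\alpha},
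\]
provided $V_*$ is large. For $t\ge t_0$, the same proposition and Lemma~\ref{lem:D} give $|F-D(V)|\le C_LV^{-1/\alpha}(\log V)D(V)$. Since $E<E_c$, it follows that $mV'\le-c<0$.

By continuity, the body is braking until $V=V_*$, and this happens in finite time. Note that a single $V_*$ works for all $m\ge1$.
\end{proof}

\subsection{The Drag at Bounded Speed}\label{sec:low}
From now on, $V_*$ is fixed for $m\ge1$, and is so large that $D>E$ on $[V_*,\infty)$. Constants may depend on $V_*$, but not on $m$ or $V_0$ unless stated otherwise.

Consider a molecule in the ideal motion, with relative velocity $p$. We have
\[
r''=|\Psi'|+|y\wedge p|^2/r^3 .
\]
By~\eqref{Psi}, $(1-r)''\le-c(1-r)$ in the ball. By Sturm comparison, the molecule stays there for a time at most $\pi/\sqrt c$. Put $T_1=\pi/\sqrt c+1$. The formula for $r''$ also shows that $\int|\Psi'|\,dt\le2|p^-|$, where $p^-$ is the incoming relative velocity.

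\begin{proposition}\label{prop:low}
Suppose that $|V(t)|\le V_*+1$, and that $f\le Ce^{-cH}$ in the ball at time $t$. For $T_1\le\ell\le t$, put
\[
\omega_0=\sup_{[t-T_1,t]}|V-V(t)|,\qquad \omega=\sup_{[t-\ell,t]}|V-V(t)|,\qquad \Omega=\sup_{0\le s\le t-\ell}|\av st-V(t)|.
\]
If $\omega\le1$, then
\[
|F(t)-D(V(t))|\le C\bigl(\omega_0+\omega^3+\ell^{-2}\min\{1,\Omega+\ell^{-1}\}^3\bigr).
\]
\end{proposition}

\begin{proof}
Put $U=V(t)$ and $t_1=t-T_1$. For a point $(y,v)$ with $y$ in the ball, put
\[
p=v-Ue_1,\qquad h=\frac{|p|^2}2+\Psi,\qquad h_r=\frac{(y\cdot p)^2}{2r^2}+\Psi .
\]
Both $f$ and $f_U$ are at most $Ce^{-ch}$. We must estimate $\iint|\varphi|\,|f-f_U|\,dy\,dv$.

Follow the true and the ideal characteristics backward from $(y,v)$. On $[t_1,t]$,
\begin{equation}\label{Gamma}
|y-y^0|+|v-v^0|\le\Gamma\omega_0,\qquad \Gamma=Ce^{C\sqrt h}.
\end{equation}
Indeed, by Lemma~\ref{lem:virial} both characteristics satisfy $r\ge c(1+h)^{-1/\alpha}$, and they feel a force only for a time $C(1+h)^{-1/2}$. The Lipschitz constant of the force is then $\Lambda\le C(1+h)^{1+2/\alpha}$. Gronwall's inequality for $\sqrt\Lambda\,|y-y^0|+|v-v^0|$ gives a factor $\exp(C(1+h)^{1/\alpha})$, and $1/\alpha\le1/2$.

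Every power of $\Gamma$ is absorbed by $e^{-ch}$. This is used below by summing over the shells $j\le h<j+1$. I divide the points into three sets.

\emph{Grazing points: $\sqrt{2h_r}\le\Gamma\omega_0+\omega$.} For $\lambda>0$, the integral of $|\Psi'|$ over $\{\Psi\le\lambda^2\}$ is at most $4\pi\lambda^2$. On $\{h_r\le\lambda^2\}$, the radial velocity lies in an interval of length $3\lambda$. Since $\omega_0\le\omega$, the grazing points contribute $O(\omega^3)$.

Now consider a point that is not grazing. Its ideal characteristic entered the ball at some point $n$, not before time $t_1+1$. Conservation of energy and angular momentum gives $-n\cdot p^-\ge\sqrt{2h_r}$. By~\eqref{Gamma},
\[
n\cdot y(t_1)>1,\qquad n\cdot(v(t_1)-V(s)e_1)<0\quad(t-\ell\le s\le t_1).
\]
So during $[t-\ell,t_1]$ the true molecule lies beyond the tangent plane at $n$ and moves freely.

\emph{Points with no earlier encounter.} If the molecule is outside the ball on all of $[0,t_1]$, then $f=M(v(t_1))$ and $f_U=M(v^0(t_1))$. By~\eqref{Gamma}, these points contribute $O(\omega_0)$.

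\emph{Recolliding points.} Otherwise the molecule was last in the ball at a time $s\le t-\ell$. As in~\eqref{recoll}, $|v(t_1)-\av ste_1|\le C\Gamma/\ell$. Hence
\[
|p^-_\perp|\le C\Gamma(\ell^{-1}+\omega_0),\qquad |p^-_1|\le\Omega+C\Gamma(\ell^{-1}+\omega_0).
\]
Apply Liouville's theorem to the ideal flow, and use $\int|\Psi'|\,dt\le2|p^-|$. The contribution of these points is then at most $C\int|p^-|^2e^{-c|p^-|^2}dp^-$, the integral being taken over the set just described. This is at most
\[
C(\ell^{-1}+\omega_0)^2\min\{1,\Omega+\ell^{-1}+\omega_0\}^3 .
\]
Adding the three contributions proves the proposition.
\end{proof}

\subsection{Convergence to the Terminal Velocity}\label{sec:conv}
I now prove Theorem~\ref{thm:1}(ii). Let $T$ be the first time at which $V\le V_*$; it is finite by part (i).

As long as $-1\le V\le V_*+1$ after time $T$, we have $f\le Ce^{-cH}$ in the ball. This follows from Lemma~\ref{lem:domination}(a) if $V_0>V_*$, and from~\eqref{noFermi} otherwise. Hence $|F|\le C$ and $|V'|\le C/m$. For large $m$, $V$ therefore changes by less than $1/2$ during $[T,T+\sqrt m]$. After that, Proposition~\ref{prop:low} with $\ell=\sqrt m$ gives
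\begin{equation}\label{adiabatic}
|mV'-E+D(V)|\le C/m .
\end{equation}
Since $D(-1)<E<D(V_*+1)$, the velocity never leaves $[-1,V_*+1]$.

The equation $D=E$ has finitely many roots, all simple. Surround each of them by an interval of radius $C'/m$, with $C'$ large. By~\eqref{adiabatic}, in each remaining gap $V'$ has a fixed sign and is bounded away from zero. So from some time on, $V$ stays within $C'/m$ of a single root $V_\infty$.

Put $z=V-V_\infty$ and $\lambda=D'(V_\infty)\ne0$. Define
\[
R=mz'+\lambda z,\qquad z^*(t)=\sup_{s\ge t}|z(s)|,\qquad R^*(t)=\sup_{s\ge t}|R(s)|,\qquad Y=z^*+R^* .
\]
For large $t$, apply Proposition~\ref{prop:low} with $\ell=t/2$. Here $\omega\le2z^*(t/2)\le C/m$ and $\omega_0\le CY(t/2)/m$. Also $|D(V)-E-\lambda z|\le Cz^2\le C|z|/m$. Therefore, with $q=2$,
\begin{equation}\label{Rstar}
R^*(t)\le\frac CmY(t/2)+O(t^{-q}).
\end{equation}
Here and below, $O(\cdot)$ may depend on the solution.

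Solve $mz'+\lambda z=R$ forward from $t/2$ if $\lambda>0$, and backward from infinity if $\lambda<0$. In both cases,
\[
z^*(t)\le Ce^{-|\lambda|t/(2m)}+R^*(t/2)/|\lambda| .
\]
It follows that $Y(t)\le(C/m)Y(t/4)+O(t^{-q})$. Choose $m_0$ so large that $C/m\le4^{-6}$. Iteration gives $Y=O(t^{-q})$ whenever~\eqref{Rstar} holds with some $q\le5$.

The case $q=2$ shows that $z$ is integrable, so $\Omega=O(1/t)$. Proposition~\ref{prop:low} then gives~\eqref{Rstar} with $q=5$. Thus $z=O(t^{-5})$, and Theorem~\ref{thm:1} is proved. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:proof2}
An accelerating body does catch up with molecules that it has thrown forward. I show that their total mass is small, and then use the energy identity
\begin{equation}\label{energy}
\frac m2\bigl(V(t)^2-V(s)^2\bigr)=E\bigl(X(t)-X(s)\bigr)-\int\bigl(H(t)-H(s)\bigr)\,d\mu ,
\end{equation}
which follows from~\eqref{Newton} and $H'=V\varphi$.

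Put $\gamma=2(E-E_c)/m$ and $W(t)=(V_0^2+\gamma X(t))^{1/2}$. Assume that on $[0,T]$
\begin{equation}\label{boot}
\frac W2\le V\le2W,\qquad |V(t)-V(s)|\le\frac\delta4V(s)\quad\text{if }|X(t)-X(s)|\le W(s)^{1/2}.
\end{equation}
This holds for small $T$. Decreasing $\delta$ if necessary, I show that both bounds improve when $V_0$ is large. The symbol $o(1)$ refers to $V_0\to\infty$, uniformly in $T$.

Extend $X$ by taking $V=W=V_0$ for $t<0$, and $V/W$ constant for $t>T$. The extension serves only to classify the molecules.

\subsection{Regular and Exceptional Molecules}
Say that a molecule with initial data $(x,u)$ has \emph{passing time} $\tau$ if
\[
x_1+\tau u_1=X(\tau),\qquad H_0\le W(\tau).
\]
For such a molecule, put
\[
U=V(\tau),\qquad b=|x_\perp+\tau u_\perp|,\qquad b_0=|x_\perp\wedge u_\perp|/|u_\perp| .
\]
By~\eqref{boot}, the average of $V$ between $\tau$ and any $t\ge0$ is at least $cU$, whereas $|u|\le2\sqrt U$. So the passing time is unique, and the free path $\bar y(t)=x+tu-X(t)e_1$ satisfies
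\[
|\bar y(t)|\ge c(b+U|t-\tau|)\qquad(t\ge0).
\]

Let $I$ be the set of $t\in[0,T]$ with $|t-\tau|\le U^{-1/2}/4$. The molecule is free before $I$, and Lemma~\ref{lem:cold} applies on $I$. Within $I$, the molecule interacts only if $b\le C$ and $|t-\tau|\le C/U$. Moreover, $J=\int_I|\Psi'|\,dt$ satisfies
\begin{equation}\label{J}
J\le Cb^{-\alpha}/U\quad\text{if }b>K_1R_U,\qquad J\le C(r_U+b)^{-2}/U\quad\text{if }\alpha=2,
\end{equation}
where $K_1$ is a large constant.

Among the molecules that meet the ball by time $T$, call \emph{exceptional} those of the following two kinds:
\begin{itemize}
\item those without a passing time;
\item those with $b\le K_1R_U$ and, in the case $\alpha=2$, also $b_0\le r_UU^{-1/4}$.
\end{itemize}
The others are \emph{regular}.

\begin{lemma}\label{lem:exc}
The integral of $1+H_0$ over the exceptional molecules with respect to $\mu$ is $o(1)$. A regular molecule has no encounter after $I$, up to time $T$.
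\end{lemma}

\begin{proof}
A molecule of the first kind has $H_0>W(s)/2$ at its first entry time $s$. Otherwise its free path would give a passing time within $C/W(s)$ of $s$. The flux of first entries is at most $\pi(V+|u|)M(u)\,du\,ds$. So this kind contributes at most
\[
Ce^{-V_0/4}+C\int_0^\infty e^{-W/4}\,dX=o(1).
\]
For the second kind, change variables from $x_1$ to $\tau$. We have $dx_1=(U-u_1)\,d\tau\le2\,dX(\tau)$. For fixed $u$ and $\tau$, the admissible $x_\perp$ fill an area at most $CR_U^2$ if $\alpha<2$, and at most $Cr_U^2U^{-1/4}$ if $\alpha=2$. Both are $O(W^{-2-\epsilon})$ for some $\epsilon>0$. Since $\int W^{-2-\epsilon}dX=O(V_0^{-\epsilon})$, the first assertion follows.

Now take a regular molecule for which $I$ ends before $T$. If $J\le U/10$, then $|v|\le U/8\le W(\tau)/4$ on $I$. At the end of $I$ the molecule is behind the ball, and it stays behind because $V\ge W(\tau)/2$. By~\eqref{J}, this covers all $b>K_1R_U$.

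It remains to consider $\alpha=2$, $b_0>r_UU^{-1/4}$ and $J>U/10$. By Lemma~\ref{lem:cold}(a), the times with $r>K_2r_U$ contribute at most $U/20$ to $J$ when $K_2$ is large. Hence $\int_Ik\,dt\ge cU/r_U$.

Next, $\rho\ge b_0$ at all times. Indeed, $x_\perp\wedge v_\perp$ is constant, and $|v_\perp|\le|u_\perp|$ while $\rho$ decreases. Thus $\rho''\ge k\rho$ gives, after the encounter,
\[
\rho'\ge cb_0U/r_U-|u|\ge cU^{3/4}.
\]
The molecule leaves the cylinder $\rho\le1$ before the end of $I$, and by convexity it never returns.
\end{proof}

\subsection{The Energy Balance}
For a regular molecule, $|H-H_0|\le2UJ$. By~\eqref{J}, $\int UJ\,b\,db\le C\log U$. So the regular molecules with $|\tau-t|\le C/U$, whose encounter may be in progress at time $t$, contribute $O(\log W(t))$ to~\eqref{energy}. The same applies to encounters in progress at time $s$ or at time $0$.

Every other regular molecule that contributes to~\eqref{energy} starts outside the ball and completes its encounter between $s$ and $t$. It gains the energy $u\cdot\Delta v+|\Delta v|^2/2$, where $|\Delta v|\le J$. Let $\Delta(\tau)\,dX(\tau)$ be the total gain of these molecules with passing time in $d\tau$.

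If $\alpha<2$, then~\eqref{J} gives
\begin{equation}\label{Delta1}
|\Delta(\tau)|\le\frac CU+\frac C{U^2}\int_{R_U}^Cb^{1-2\alpha}\,db\le C\Bigl(\frac1U+U^2R_U^2\Bigr)=o(1).
\end{equation}

If $\alpha=2$, compare with the ideal motion $X^0(t)=X(\tau)+U(t-\tau)$. Put $\varepsilon_\tau=\sup_I|V/U-1|$. Then $|X-X^0|\le C\varepsilon_\tau N$ on $I$. By Lemma~\ref{lem:comp}, the true and the ideal energy gains differ by at most $C\varepsilon_\tau j(|u|+j)$, where $j=(r_U+b)^{-2}/U$. The integral of this bound against $M(u)\,b\,db\,du$ is $O(\varepsilon_\tau)$.

In the ideal motion, the gain of all molecules per unit length equals $D(U)$. The molecules excluded here account for $O(U^2r_U^2U^{-1/4})+O(e^{-cU})$ of it. Hence
\begin{equation}\label{Delta2}
\Delta(\tau)=D(U)+O(\varepsilon_\tau)+O(U^{-1/4}).
\end{equation}
In both cases $\Delta$ is bounded.

For exceptional molecules, \eqref{noFermi} gives $H\le C(H_0+W(t)^2)$ up to time $t$. By Lemma~\ref{lem:exc}, identity~\eqref{energy} becomes
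\begin{equation}\label{balance}
\frac m2\bigl(V(t)^2-V(s)^2\bigr)=\int_s^t(E-\Delta)\,dX+o(1)\,W(t)^2 .
\end{equation}

First take $|X(t)-X(s)|\le W(s)^{1/2}$. Then~\eqref{balance} gives $V(t)/V(s)=1+o(1)$. This improves the second bound in~\eqref{boot}, and it shows that $\varepsilon_\tau=o(1)$. Hence $\Delta=E_c+o(1)$ by~\eqref{Delta1} and~\eqref{Delta2}. Now take $s=0$. Then~\eqref{balance} gives $V=(1+o(1))W$, which improves the first bound. So~\eqref{boot} holds for all time.

Finally, fix such a $V_0$ and let $t\to\infty$. Almost every molecule has $x_\perp\wedge v_\perp\ne0$, and
\[
(\rho^2)''\ge2|x_\perp\wedge v_\perp|^2/\rho^2 .
\]
So almost every molecule eventually leaves the cylinder $\rho\le1$, after which $H$ is constant. By dominated convergence, the exceptional molecules contribute $o(W(t)^2)$ as $t\to\infty$.

The argument of the previous paragraph therefore applies with $o(1)$ referring to $t\to\infty$, and it gives $V/W\to1$. Thus $W'=\gamma V/(2W)\to\gamma/2$, and $V(t)/t\to(E-E_c)/m$. \qed

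\section{Discussion}\label{sec:disc}
At speed $V$, the body deflects strongly only the molecules within a distance $r_V=V^{-2/\alpha}$ of its axis. This gives a drag of order $V^2r_V^2$ and explains the exponent $2$. The proofs show why memory does not spoil this count.

In~\cite{Koike}, background obstacles erase the information carried by a molecule before it returns. Here the transverse repulsion plays a similar role, since it expels almost all strongly scattered molecules from the path of the body. The monotone quantity~\eqref{Z} shows that those which stay behind in the path are no faster than a fixed multiple of their initial thermal speed. At late times, only molecules of relative speed $O(1/t)$ remember the distant past. They produce the bound $t^{-5}$, with the same exponent as for a hard disk~\cite{CMP}.

Several points are not settled here. For a light body with $E<E_c$, Theorem~\ref{thm:1}(i) gives braking from every high initial speed, but I have not determined the motion after the speed $V_*$ is reached. The forces $E=E_c$ and the critical values of $D$ are not covered. The rate $t^{-5}$ is proved only as an upper bound. Uniqueness is not claimed, which is why the theorems are stated for every solution.

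\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:D} and Existence of Solutions}
\begin{proof}[Proof of Lemma~\ref{lem:D}]
We have $0<\sigma\le2\pi$. So $D$ is the convolution of a Gaussian with a function of polynomial growth, and it is analytic. Pairing $w_1$ with $-w_1$ in~\eqref{D} shows that $D$ is odd, that $D>0$ on $(0,\infty)$, and that $D'(0)>0$.

For large $s$, conservation of angular momentum gives $r\ge b$. Lemma~\ref{lem:virial} then shows that the velocity changes by at most $C(r_s+b)^{-\alpha}/s$. With $b=r_s\beta$, this means
\[
1-\cos\theta\le C(1+\beta)^{-2\alpha}.
\]
If $\alpha<2$, then
\[
s^2\sigma(s)\le C\int_0^1\min\{s^2,s^{-2}b^{-2\alpha}\}\,b\,db\to0,
\]
because the integrand is dominated by $b^{1-\alpha}$.

Let $\alpha\ge2$, and put $\Psi_s(r)=s^{-2}\Psi(r_sr)$, so that $\Psi_s(r)\to gr^{-\alpha}$ as $s\to\infty$. The classical formula for the deflection angle is
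\[
\theta=\pi-2\beta\int_{r_0}^\infty\frac{dr}{r^2\sqrt{1-\beta^2/r^2-2\Psi_s(r)}},
\]
where $r_0$ is the turning point. The expression under the square root is at least $\beta^2(r_0^{-2}-r^{-2})$. So $\theta$ converges to the deflection angle $\theta_\alpha(\beta)$ of the potential $gr^{-\alpha}$ at unit speed. By dominated convergence,
\[
s^{4/\alpha}\sigma(s)\to\sigma_\alpha=2\pi\int_0^\infty(1-\cos\theta_\alpha)\,\beta\,d\beta\in(0,\infty).
\]
Inserting these limits in~\eqref{D} gives the behavior of $D$. The value of $\sigma_2$ follows from $\theta_2=\pi(1-\beta/\sqrt{\beta^2+2g})$.
\end{proof}

To prove existence, let $V\in C([0,T])$. By~\eqref{noFermi}, the characteristics are defined on $[0,T]$, and $f\le Ce^{-H}$ with $C$ depending on $\sup|V|$. By dominated convergence, the drag $F[V](t)$ is bounded, and it is continuous in $(t,V)$. Hence the map
\[
\mathcal TV(t)=V_0+\frac1m\int_0^t(E-F[V])\,ds
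\]
is continuous and compact on $C([0,T])$.

Suppose that $V=\lambda\mathcal TV$ with $0<\lambda\le1$. Then~\eqref{energy} holds with $m/\lambda$ in place of $m$. Only molecules whose free path meets the ball can change their energy, and $H\ge0$. Therefore
\[
\int(H(t)-H_0)\,d\mu\ge-C\Bigl(1+t+\int_0^t|V|\,ds\Bigr).
\]
It follows that $V(t)^2\le C(1+t+\int_0^t|V|\,ds)$, which bounds $V$ independently of $\lambda$. Schaefer's fixed point theorem gives a solution on $[0,T]$. The bounds on any fixed interval do not depend on $T$, so the Arzel\`a--Ascoli theorem and a diagonal argument give a solution on $[0,\infty)$.

\end{document}
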